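\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{step}{Step}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{Recognizing Seifert fiber spaces from their finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Seifert fiber spaces can be recognized algorithmically. B\'ezout's inequality bounds the multiplicities of the singular fibers of a small Seifert fiber space in terms of the size of a triangulation. As a result, it is enough to inspect the covers up to a computable degree.
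\end{abstract}
\maketitle

\section{Introduction}

Normal surface theory settles many recognition problems for triangulated 3-manifolds. It tells us whether a manifold is the 3-sphere \cite{R1,Th}, whether it is Haken \cite{JO}, and whether a Haken manifold is Seifert fibered \cite{JT}. The non-Haken Seifert fiber spaces are harder to detect, because they have no incompressible surface to look for. Their recognition was listed as an open problem in \cite{JS}, and was solved by Li \cite{L} and by Rubinstein \cite{R2}. In this paper we give a short proof of the resulting theorem, which is Theorem~1 of \cite{L}.

\begin{thm}\label{T1}
One can decide algorithmically whether a triangulated compact 3-manifold is a Seifert fiber space.
\end{thm}

A non-Haken Seifert fiber space has a finite cover that the classical algorithms can recognize. Conversely, known theorems say that an irreducible manifold with such a cover is Seifert fibered. So one can search through the finite covers, and the difficulty is to know when to give up. The following theorem answers this question.

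\begin{thm}\label{T2}
There is a computable function $D$ with the following property. Let $M$ be a closed, orientable, irreducible, non-Haken Seifert fiber space, triangulated with $t$ tetrahedra. Then $M$ has a cover of degree at most $D(t)$ that is a lens space or a Haken Seifert fiber space.
\end{thm}

The proof is a count. A singular fiber of multiplicity $r$ forces the variety of representations $\pi_1(M)\to\SL_2(\C)$ to have at least $(r-2)/2$ components. This variety is defined by at most $10t$ quadratic equations, so it has at most $2^{10t}$ components. This bounds the multiplicities (section~\ref{S2}). The matrices used in the count, taken over a finite field, then give the cover (section~\ref{S3}). The algorithm, given in section~\ref{S4}, never computes a representation variety.

In the orientable case we use three things besides Theorem~\ref{T2}. The first is the classical normal surface algorithms, which are also the starting point of \cite{L}. The second is a 1983 theorem of Scott \cite{S1}, from the paper on which \cite{L} is built. The third, needed only when $\pi_1(M)$ is finite, is Perelman's elliptization theorem. Neither of the last two gives any bound on the search.

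The earlier proofs take longer routes. Li shows that Scott's immersed tori have a 7-color property, carries them by immersed branched surfaces, bounds their weight, and removes their triple points. Rubinstein works with Heegaard splittings of genus two. Theorem~\ref{T1} can also be deduced from the full geometrization theorem \cite{Man,SS,K}. There one rejects a non-Haken manifold by using hyperbolization, and then constructing a hyperbolic structure or a biautomatic structure. None of these tools is needed here, nor is the Seifert fiber space theorem or the virtual Haken theorem.

Several of our ideas have appeared before. Li passes to covers of small degree when the base orbifold is Euclidean, and points out that this also works for finite $\pi_1$ once finite group actions are known to be standard. Theorem~\ref{T2} extends this approach to hyperbolic base orbifolds, the main case of \cite{L}. The work closest to Theorem~\ref{T2} is that of Hoffman and Petersen \cite{HP}. They bound the degree of a trace field in terms of $t$, and obtain $\PSL_2$ representations of Seifert groups over finite fields of exponential size. They use these to certify that a manifold already known to be Seifert fibered is not a lens space. Our contribution is to replace the trace field estimate by a count of components, and to observe that such a bound solves the recognition problem. Li also reports an algorithm of Agol that uses representations and computational algebraic geometry. We do not know its details, and it may overlap with section~\ref{S2}.

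\section{Singular fibers}\label{S2}

\begin{notation}
Manifolds and covers are connected. Seifert fiber spaces are understood as in \cite{S2}: they are the compact 3-manifolds foliated by circles. For orientable manifolds this agrees with Seifert's definition. We count $S^3$, but not $S^2\times S^1$, as a lens space.
\end{notation}

Let $M$ be as in Theorem~\ref{T2}. Since $M$ is irreducible and non-Haken, $H_1(M)$ is finite. If $M$ is not a lens space, it fibers over a 2-sphere with exactly three cone points, of orders $p,q,r\ge2$ \cite[Chapter VI]{Ja}. In that case
\begin{equation}\label{E}
\pi_1(M)=\langle x,y,z,h \mid h \text{ central},\ x^p=h^a,\ y^q=h^b,\ z^r=h^c,\ xyz=1\rangle,
\end{equation}
where $a,b,c$ are coprime to $p,q,r$ respectively. Setting $h=1$ gives the triangle group $\Delta(p,q,r)$, which is the fundamental group of the base orbifold.

Our first lemma is classical; compare \cite{Mac}.

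\begin{lemma}\label{L1}
Let $F$ be a field and let $\lambda,\mu,\nu\in F-\{0,\pm1\}$. Then there are diagonalizable matrices $X,Y,Z\in\SL_2(F)$ with $XYZ=I$ and with eigenvalues $\lambda^{\pm1}$, $\mu^{\pm1}$, $\nu^{\pm1}$ respectively.
\end{lemma}

\begin{proof}
Put
\[
X=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad
Y=\begin{pmatrix}\mu&0\\s&\mu^{-1}\end{pmatrix},\qquad Z=(XY)^{-1}.
\]
Then $\tr Z=\tr XY=\lambda\mu+(\lambda\mu)^{-1}+s$, so we can choose $s\in F$ to make $\tr Z=\nu+\nu^{-1}$. Each of the three matrices has two distinct eigenvalues, and so is diagonalizable.
\end{proof}

We use B\'ezout's inequality in the following form: the common zero set in $\C^m$ of $k$ polynomials of degree at most $2$ has at most $2^k$ irreducible components. See \cite[Theorem 1]{H} or \cite[Example 12.3.1]{F}.

\begin{lemma}\label{L2}
Let $M$ be a closed 3-manifold triangulated with $t$ tetrahedra, and let $\gamma\in\pi_1(M)$. Suppose that $\tr\rho(\gamma)$ takes only finitely many values as $\rho$ ranges over the homomorphisms $\pi_1(M)\to\SL_2(\C)$. Then it takes at most $2^{10t}$ values.
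\end{lemma}

\begin{proof}
The triangulation has $2t$ triangles. If it has $v$ vertices, then it has $v+t$ edges, because $\chi(M)=0$. Collapsing a maximal tree gives a presentation of $\pi_1(M)$ with $t+1$ generators and $2t$ relations. Each relation can be written $u_1u_2=u_3$, where each $u_i$ is a generator, the inverse of a generator, or $1$.

A homomorphism $\rho$ is therefore a list of $t+1$ matrices of determinant $1$ satisfying these relations. The inverse of such a matrix is linear in its entries, so each relation amounts to four equations of degree at most $2$. Counting the determinant conditions, the homomorphisms form an algebraic set defined by $(t+1)+8t\le10t$ equations of degree at most $2$. This set has at most $2^{10t}$ irreducible components. The polynomial function $\tr\rho(\gamma)$ takes finitely many values, so it is constant on each of them.
\end{proof}

\begin{lemma}\label{L3}
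Let $M$ be as in Theorem~\ref{T2}, with fundamental group \eqref{E}. Then $p,q,r\le2^{12t}$.
\end{lemma}

\begin{proof}
The presentation is symmetric under cyclic permutation, so it suffices to bound $r$.

Let $\rho:\pi_1(M)\to\SL_2(\C)$ be any homomorphism. If $\rho(h)=\pm I$, then $\rho(z)^{2r}=I$. Otherwise the image of $\rho$ centralizes the non-scalar $2\times2$ matrix $\rho(h)$, and hence is abelian. Then $\rho(z)^n=I$, where $n$ is the order of $H_1(M)$. In both cases the eigenvalues of $\rho(z)$ are roots of unity of order dividing $2rn$. So $\tr\rho(z)$ takes finitely many values, and by Lemma~\ref{L2} it takes at most $2^{10t}$.

Now put $\lambda=e^{\pi ia/p}$ and $\mu=e^{\pi ib/q}$. Neither is $\pm1$, since $p\nmid a$ and $q\nmid b$. Let $\nu\neq\pm1$ be any solution of $\nu^r=(-1)^c$. The matrices given by Lemma~\ref{L1} satisfy
\[
X^p=(-I)^a,\qquad Y^q=(-I)^b,\qquad Z^r=(-I)^c,\qquad XYZ=I.
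\]
So $(x,y,z,h)\mapsto(X,Y,Z,-I)$ defines a homomorphism $\rho$ with $\tr\rho(z)=\nu+\nu^{-1}$. There are at least $r-2$ choices of $\nu$, and at most two of them give any one trace. Hence $(r-2)/2\le2^{10t}$, and so $r\le2^{12t}$.
\end{proof}

\section{Finite covers}\label{S3}

For a positive integer $m$, let $\ell(m)$ be the least prime congruent to $1$ modulo $m$. It exists by Dirichlet's theorem, and can be found by trial. Thus
\[
D(t)=\max\{\ell(m)^3 : 1\le m\le2^{36t+1}\}
\]
is a computable function.

\begin{proof}[Proof of Theorem~\ref{T2}]
If $M$ is a lens space, take the trivial cover. Otherwise $\pi_1(M)$ is given by \eqref{E}. Let $F$ be the field with $\ell=\ell(2pqr)$ elements. By Lemma~\ref{L3}, $\ell^3\le D(t)$.

The multiplicative group of $F$ is cyclic of order divisible by $2pqr$, so it has elements $\lambda,\mu,\nu$ of orders $2p,2q,2r$. Take $X,Y,Z$ from Lemma~\ref{L1}. The matrix $X^k$ is scalar exactly when $\lambda^{2k}=1$, that is, when $p$ divides $k$. The same reasoning applies to $Y$ and $Z$. So we obtain a homomorphism $\Delta(p,q,r)\to\PSL_2(F)$ sending $x,y,z$ to elements of orders exactly $p,q,r$.

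Its kernel $K$ has index less than $\ell^3$, and meets every conjugate of $\langle x\rangle$, $\langle y\rangle$ and $\langle z\rangle$ trivially. Hence the corresponding cover of the base orbifold has no cone points, and is a closed orientable surface $S$. The preimage of $K$ in $\pi_1(M)$ defines a cover $N$ of $M$, of degree at most $D(t)$, which is a circle bundle over $S$.

If $S$ has positive genus, then $N$ is covered by $\mathbb{R}^3$ and so is irreducible. The torus lying over a nonseparating simple closed curve in $S$ is incompressible, so $N$ is Haken. If $S$ is a sphere, then $N$ is a union of two solid tori. It is not $S^2\times S^1$, because $\pi_2(N)=\pi_2(M)=0$ by the sphere theorem. So $N$ is a lens space.
\end{proof}

\section{An algorithm}\label{S4}

We first state the results that we quote. The first collects the classical algorithms. For manifolds with boundary, see also \cite{Jk}.

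\begin{theorem}[\cite{JO,JT,R1,Th,JR}]\label{normal}
Given a triangulated compact orientable 3-manifold, one can decide whether it is $S^3$, whether it is irreducible, whether it is Haken, and, if it is Haken, whether it is a Seifert fiber space. If it is closed, one can compute its prime decomposition, with the $S^2\times S^1$ summands identified.
\end{theorem}

\begin{theorem}[Scott \cite{S1}; see also {\cite[Theorem 2.1]{MS}}]\label{Scott}
A closed, orientable, irreducible 3-manifold with infinite fundamental group that is finitely covered by a Seifert fiber space is a Seifert fiber space.
\end{theorem}

\begin{theorem}[Perelman; see \cite{MT}]\label{Perelman}
A closed 3-manifold with finite fundamental group is a spherical space form, and hence a Seifert fiber space.
\end{theorem}

We now prove Theorem~\ref{T1}. Let $M$ be a compact 3-manifold triangulated with $t$ tetrahedra. In Steps \ref{step1} and \ref{step2}, $M$ is orientable.

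\begin{step}\label{step1}
Dispose of the reducible manifolds and the Haken manifolds.
\end{step}

Reject $M$ if it has a boundary component that is not a torus. The only reducible orientable Seifert fiber spaces are $S^2\times S^1$ and $\RP^3\#\RP^3$. Both can be read off from the prime decomposition, since a summand is $\RP^3$ exactly when it has $S^3$ as a double cover \cite{Liv}. If $M$ is Haken, apply Theorem~\ref{normal}. An irreducible manifold bounded by one or more tori is Haken, so we are left with the case that $M$ is closed, irreducible and non-Haken.

\begin{step}\label{step2}
List the covers $N$ of $M$ of degree at most $D(t)$. Accept $M$ if some $N$ passes one of the following tests, and reject $M$ otherwise.
\begin{enumerate}
\item[(a)] $N$ is a Haken Seifert fiber space.
\item[(b)] $H_1(N)$ is finite and the maximal abelian cover of $N$ is $S^3$.
\end{enumerate}
\end{step}

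The covers correspond to transitive permutation representations of $\pi_1(M)$ of degree at most $D(t)$. These form a finite list that can be computed from a presentation, and each cover inherits a triangulation from $M$. Both tests can be carried out by Theorem~\ref{normal}. (Test (b) is used to detect lens spaces in \cite[\S8.4]{K}.) So this step terminates.

Suppose $M$ is a Seifert fiber space. Lens spaces pass (b), so $M$ is accepted by Theorem~\ref{T2}. Conversely, suppose $M$ is accepted. If some $N$ passes (a), then $\pi_1(M)$ is infinite, and $M$ is a Seifert fiber space by Theorem~\ref{Scott}. If some $N$ passes (b), then $\pi_1(M)$ is finite, and $M$ is a Seifert fiber space by Theorem~\ref{Perelman}. This proves Theorem~\ref{T1} for orientable manifolds.

\begin{step}\label{step3}
If $M$ is non-orientable, apply the previous steps to its orientable double cover $M'$.
\end{step}

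This reduction is standard. A Seifert fibration of $M$ lifts to $M'$. Conversely, suppose $M'$ is a Seifert fiber space.

If $M'$ has boundary, it is irreducible. Every PL involution of an orientable irreducible Seifert fiber space with boundary preserves some Seifert fibration \cite{T2}. So some fibration of $M'$ descends to $M$.

If $M$ is closed, then $\chi(M)=b_3(M)=0$ gives $b_1(M')\ge b_1(M)>0$. So by \cite[Theorem 5.3]{S2}, either $M'=S^2\times S^1$, or $M'$ is modelled on $\mathbb{E}^3$, $\mathrm{Nil}$, $\mathbb{H}^2\times\mathbb{R}$ or $\widetilde{\SL}_2$. In the first case $M$ is $\RP^2\times S^1$ or the twisted $S^2$-bundle over $S^1$ \cite{T1}, and both are Seifert fibered. In the second case every smooth finite group action on $M'$ preserves such a geometric structure \cite[Theorem 2.1]{MS}. Thus $M$ is modelled on the same geometry, and is Seifert fibered by \cite[Theorem 5.3]{S2}. This completes the proof of Theorem~\ref{T1}. \qed

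\begin{remark}
\begin{enumerate}
\item Theorem~\ref{Perelman} is used only to justify test (b). For finite fundamental groups, Li appeals instead to Rubinstein's Heegaard splitting techniques. If that input is used in place of (b), the proof involves no Ricci flow. The case of infinite $\pi_1$, which is the main content of \cite{L}, needs only test (a).

\item Once a closed manifold $M$ has been accepted, one can also find a fibration, and with it the vertical tori sought in \cite{L}. Enumerate all Seifert invariants, and build a triangulated fibered model for each. Search, for all the models in parallel, for a sequence of Pachner moves leading to the triangulation of $M$. The search stops because $M$ is homeomorphic to some model. The resulting homeomorphism carries the fibration of that model, and any vertical torus in it, to $M$.

\item As in \cite{HP}, one can apply Linnik's theorem, which bounds $\ell(m)$ by a polynomial in $m$. It gives $D(t)=2^{O(t)}$. The algorithm needs only that $D$ is computable, and we make no claim that it is practical.
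\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{H} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{HP} N. R. Hoffman and K. L. Petersen, \emph{Small $\PSL(2,\mathbb{F})$ representations of Seifert fiber space groups}, arXiv:2209.05478.

\bibitem{Jk} A. Jackson, \emph{Recognition of Seifert fibered spaces with boundary is in NP}, arXiv:2306.04612.

\bibitem{Ja} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series 43, Amer. Math. Soc., 1980.

\bibitem{JO} W. Jaco and U. Oertel, \emph{An algorithm to decide if a 3-manifold is a Haken manifold}, Topology \textbf{23} (1984), 195--209.

\bibitem{JR} W. Jaco and J. H. Rubinstein, \emph{0-efficient triangulations of 3-manifolds}, J. Differential Geom. \textbf{65} (2003), 61--168.

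\bibitem{JS} W. Jaco and E. Sedgwick, \emph{Decision problems in the space of Dehn fillings}, arXiv:math/9811031.

\bibitem{JT} W. Jaco and J. L. Tollefson, \emph{Algorithms for the complete decomposition of a closed 3-manifold}, Illinois J. Math. \textbf{39} (1995), 358--406.

\bibitem{K} G. Kuperberg, \emph{Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization}, Pacific J. Math. \textbf{301} (2019), 189--241.

\bibitem{L} T. Li, \emph{An algorithm to find vertical tori in small Seifert fiber spaces}, Comment. Math. Helv. \textbf{81} (2006), 727--753; arXiv:math/0209107.

\bibitem{Liv} G. R. Livesay, \emph{Fixed point free involutions on the 3-sphere}, Ann. of Math. \textbf{72} (1960), 603--611.

\bibitem{Mac} A. M. Macbeath, \emph{Generators of the linear fractional groups}, Proc. Sympos. Pure Math. \textbf{12}, Amer. Math. Soc., 1969, 14--32.

\bibitem{Man} J. Manning, \emph{Algorithmic detection and description of hyperbolic structures on closed 3-manifolds with solvable word problem}, Geom. Topol. \textbf{6} (2002), 1--26.

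\bibitem{MS} W. H. Meeks III and P. Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. \textbf{86} (1986), 287--346.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{R1} J. H. Rubinstein, \emph{An algorithm to recognize the 3-sphere}, Proc. ICM (Z\"urich, 1994), Birkh\"auser, 1995, 601--611.

\bibitem{R2} J. H. Rubinstein, \emph{An algorithm to recognise small Seifert fiber spaces}, Turkish J. Math. \textbf{28} (2004), 75--87.

\bibitem{S1} P. Scott, \emph{There are no fake Seifert fibre spaces with infinite $\pi_1$}, Ann. of Math. \textbf{117} (1983), 35--70.

\bibitem{S2} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{SS} P. Scott and H. Short, \emph{The homeomorphism problem for closed 3-manifolds}, Algebr. Geom. Topol. \textbf{14} (2014), 2431--2444.

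\bibitem{Th} A. Thompson, \emph{Thin position and the recognition problem for $S^3$}, Math. Res. Lett. \textbf{1} (1994), 613--630.

\bibitem{T1} J. L. Tollefson, \emph{The compact 3-manifolds covered by $S^2\times R^1$}, Proc. Amer. Math. Soc. \textbf{45} (1974), 461--462.

\bibitem{T2} J. L. Tollefson, \emph{Involutions of Seifert fiber spaces}, Pacific J. Math. \textbf{74} (1978), 519--529.

\end{thebibliography}

\end{document}
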